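\documentclass[10pt]{article}

\usepackage{tikz, float}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem {Theorem} {Theorem}
\newtheorem {Lemma} {Lemma}
\newtheorem {Problem} {Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cells}[4]{\draw[fill=#1] (#2,#4) rectangle (#3+1,#4+1);}
\newcommand{\bridge}[2]{\cells{#1}{0}{3}{#2}\cells{#1}{6}{6}{#2}\cells{#1}{9}{12}{#2}\cells{#1}{3}{6}{#2+1}\cells{#1}{6}{9}{#2-1}}

\begin{document}
\baselineskip = 15pt

\title{One polyomino and two bars: undecidability of tiling the plane\\ with $3$ polyominoes when every tile is used}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that it is undecidable whether translates of a given simply connected polyomino, of the $2\times 1$ bar and of the $3\times 1$ bar can tile the plane with all three tiles occurring. If tiles may be left out, the same method gives undecidability for $4$ polyominoes, $3$ of which are fixed once and for all. If six copies of the given polyomino are placed in advance, the $2\times1$ bar is the only other tile needed. In each case a single connected tile carries the whole instance, and the simulated Wang tiles are recorded in the displacements of its copies.
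\end{abstract}

\noindent{\textbf{Keywords}}:
translational tiling, polyomino, Wang tiles, completion problem, undecidability\\
MSC2020: 52C20, 68Q17

\section{Introduction}

The algorithmic theory of tilings begins with Wang's \textit{domino problem} \cite{wang61}. One is given finitely many unit squares with colored edges, called \textit{Wang tiles}, and asks whether their translates can fill the square grid so that adjacent edges agree in color.

\begin{Theorem}[\cite{b66}]\label{thm_berger}
The domino problem is undecidable.
\end{Theorem}

Golomb \cite{g70} replaced the colors by bumps and dents, and so carried Berger's theorem over to polyominoes. His reduction needs one polyomino for each Wang tile. Ollinger \cite{o09} asked what happens when the number of polyominoes is bounded. Throughout this paper a polyomino is edge-connected, and tiles are moved by translations only.

\begin{Problem}[$k$-polyomino tiling problem]\label{pro_plain}
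Given $k$ polyominoes, decide whether the plane can be tiled by translates of them.
\end{Problem}

Problem \ref{pro_plain} is decidable for $k=1$ \cite{wl84,bn91}. Ollinger proved that it is undecidable for $k=11$ and conjectured the same for $k=8$. Yang and Zhang proved this conjecture \cite{yz8} and then reached $k=7$ \cite{yz7}. The survey in \cite{dl26} lists the following as the best bound for connected polyominoes.

\begin{Theorem}[\cite{k25}]\label{thm_kim}
The $5$-polyomino tiling problem is undecidable.
\end{Theorem}

Smaller numbers are known for wider classes of tiles. Stade \cite{s25} needs four polygons. If tiles may be disconnected, then four tiles suffice \cite{yz4}, and even three \cite{tromino}. In dimension three a single connected tile suffices \cite{dl26}.

A tiling in Problem \ref{pro_plain} may ignore some of the given tiles. It is also classical to ask for a \textit{$k$-hedral} tiling \cite{gs87}, in which all $k$ shapes appear. This is a geometric counterpart of the origin-constrained domino problem.

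\begin{Problem}[$k$-hedral tiling problem]\label{pro_all}
Given $k$ polyominoes, decide whether the plane can be tiled by translates of them so that each of them occurs.
\end{Problem}

The two problems coincide for $k=1$. Since one can try all subsets, Theorem \ref{thm_kim} shows that Problem \ref{pro_all} is undecidable for some $k\le 5$. Our main result lowers this to $3$, with two of the three tiles as simple as one could ask. It leaves only $k=2$ below it. An \textit{$m$-bar} is the rectangle of width $m$ and height $1$.

\begin{Theorem}\label{thm_main}
The $3$-hedral tiling problem is undecidable. More precisely, no algorithm decides, given a simply connected polyomino $P$, whether translates of $P$, the $2$-bar and the $3$-bar tile the plane with all three tiles occurring.
\end{Theorem}

The bars tile the plane on their own, so Theorem \ref{thm_main} does not settle the case $k=3$ of Problem \ref{pro_plain}. We have not been able to settle that case. For Problem \ref{pro_plain} our method needs one more tile, but again only one tile depends on the input.

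\begin{Theorem}\label{thm_four}
There are three fixed simply connected polyominoes $Q$, $S_2$, $S_3$ such that no algorithm decides, given a simply connected polyomino $P$, whether translates of $P,Q,S_2,S_3$ tile the plane.
\end{Theorem}

In the other direction, one tile can be saved if a few tiles are placed in advance. Such completion problems are studied for other tile sets in \cite{y12,dl24,tromino}.

\begin{Theorem}\label{thm_two}
No algorithm decides, given a simply connected polyomino $P$ and six translates of $P$, whether these six tiles extend to a tiling of the plane by translates of $P$ and the $2$-bar.
\end{Theorem}

The reductions in \cite{o09,yz8,yz7,k25} use several tiles whose size grows with the instance, so that one of them can hold another in place. The three-tile result of \cite{tromino} has only one large tile, but that tile is disconnected. Here the only large tile is a connected \textit{rod}. Its copies lie in layers like bricks in a wall, and each copy is shifted horizontally by an amount that names a Wang tile. Rows of long tiles separated by gaps of variable length also appear in Stade's construction \cite{s25}, where rotated copies fill the gaps. The use of small fillers for unused dents goes back to Ollinger's teeth.

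With only one large tile there is a difficulty. A condition on \textit{pairs} of translates cannot distinguish a configuration from its point reflection, so four rods around a gap can alternate with their reflection and form an unwanted periodic pattern. The new ingredient is a condition on \textit{three} rods. Two rods may leave a hole of length $1$ between them. Bars of lengths $2$ and $3$ fill every hole except this one, so a third rod must pass through it.

Section \ref{sec_rods} reduces the domino problem to a problem about arrangements of rods. Sections \ref{sec_main}, \ref{sec_four} and \ref{sec_two} realize such arrangements by polyominoes and prove the three theorems. Section \ref{sec_con} lists what remains open.

We may assume that all translations are integral. Indeed, given any tiling, choose a translate of $\Z^2$ that avoids the edges of all unit squares of all tiles. The points of this lattice inside a tile form a copy of its set of cells. This gives a tiling of the grid with the same tiles, in which tiles at integer positions keep their places.

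\section{Arrangements of rods}\label{sec_rods}

Fix a set $\W_0$ of Wang tiles, and let $e_1=(1,0)$ and $e_2=(0,1)$. Put $\W=\W_0\times(\Z/4\Z)^2$. For $t\in\W$ let $\chi(t)$ be its second component, and let $\pi(t)\in\{0,1\}$ be the parity of the sum of the two coordinates of $\chi(t)$. Write $t\to_1 t'$ if the Wang tile of $t'$ fits to the right of that of $t$ and $\chi(t')=\chi(t)+e_1$. Define $t\to_2 t'$ in the same way, with ``above'' and $e_2$. A map $\omega$ from a subset of $\Z^2$ to $\W$ is \textit{valid} if $\omega(z)\to_i\omega(z+e_i)$ whenever both sides are defined.

If $\W_0$ tiles the plane, there is a valid $\omega$ on $\Z^2$ with $\chi(\omega(z))\equiv z \pmod 4$. Conversely, if there is a valid map on $\N^2$, then $\W_0$ tiles the plane by compactness.

List $\W=\{t_1,\dots,t_n\}$ and give $t_k$ the \textit{code} $c(t_k)=2\cdot 5^k$. By uniqueness of expansions in base $5$,
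\begin{equation}\label{eq_unique}
\text{two sums of at most four codes are equal only if they have the same terms.}
\end{equation}
Let $K=20\cdot5^n$, so that two codes differ by less than $K/10$. For $\tau\in\{0,1\}$ define
\begin{align*}
A_\tau&=\{(4\tau-10)K+c(t')-c(t)\ :\ t\to_1t',\ \pi(t)=\tau\},\\
B_\tau&=\{(4\tau+6)K+c(t')-c(t)\ :\ t\to_2t',\ \pi(t)=\tau\},\\
E_\tau&=\{c(t')-c(t)\ :\ t\ne t',\ \pi(t)=\pi(t')=\tau\},
\end{align*}
and put $A=A_0\cup A_1$ and $B=B_0\cup B_1$. All these numbers are even. By \eqref{eq_unique}, each of them determines its pair $(t,t')$. We call $t$ its \textit{tail} and $t'$ its \textit{head}. In particular $E_0\cap E_1=\emptyset$. Finally, let
\[
p_0=-2K,\qquad p_1=2K+1,\qquad U=\{p_0,p_1\},\qquad
D=\bigcup_{\tau=0,1}\{p_\tau-e\ :\ e\in(A+B)\setminus E_\tau\}.
\]
Every element of $A+B$ is within $K/5$ of $-4K$, $0$ or $4K$. Hence $U$ and $D$ lie in $[-7K,7K]$.

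A \textit{rod} is a pair $(x,\ell)\in\Z^2$, and $\ell$ is its \textit{layer}. Its \textit{positions} are the integers $u\in[-7K,7K]$. Position $u$ lies at the \textit{site} $x+u$, and we say that the rod \textit{covers} this site. The \textit{offset} of a rod $(x',\ell')$ from $(x,\ell)$ is $x'-x$. We consider three rules for a set $T$ of rods.

\begin{itemize}
\item[(R1)] No site is covered by two rods of the same layer.
\item[(R2)] For each $(x,\ell)\in T$ there are $a\in A$ and $b\in B$ with $(x+a,\ell+1)\in T$ and $(x+b,\ell+1)\in T$.
\item[(R3)] If a position in $U$ of a rod in layer $\ell$ and a position in $D$ of a rod in layer $\ell+2$ lie at the same site, then this site is covered by a rod in layer $\ell+1$.
\end{itemize}

Suppose that $\omega$ is valid on $\Z^2$ and $\chi(\omega(z))\equiv z\pmod 4$. Let $T_\omega$ consist of the rods
\begin{equation}\label{eq_rods}
R(i,j)=\bigl(\,8K(j-i)-2K\pi(\omega(i,j))+c(\omega(i,j)),\ \ i+j\,\bigr),\qquad (i,j)\in\Z^2 .
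\end{equation}
This arrangement is drawn in Figure \ref{fig_rods}.

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[xscale=0.22,yscale=0.6]
\foreach \x in {-16,0,16}{\foreach \y in {0,2}{\draw[fill=gray!20] (\x-7,\y) rectangle (\x+7,\y+1);}}
\foreach \x in {-10,6,22}{\foreach \y in {1,3}{\draw[fill=gray!20] (\x-7,\y) rectangle (\x+7,\y+1);}}
\node at (0,0.5) {\small $R(0,0)$};
\node at (-10,1.5) {\small $R(1,0)$};
\node at (6,1.5) {\small $R(0,1)$};
\node at (0,2.5) {\small $R(1,1)$};
\draw[->] (-2,-0.7)--(-2,0); \node at (-2,-1) {\small $p_0$};
\draw[->] (2,-0.7)--(2,0); \node at (2,-1) {\small $p_1$};
\end{tikzpicture}
\end{center}
\caption{The arrangement $T_\omega$. The small shifts by the codes are not shown.}\label{fig_rods}
\end{figure}

\begin{Lemma}\label{lem_exist}
The set $T_\omega$ satisfies (R1)--(R3) and has the following properties, where $\tau\equiv i+j \pmod 2$.
\begin{itemize}
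\item[(a)] In the next layer, the only rods sharing a site with $R(i,j)$ are $R(i+1,j)$ and $R(i,j+1)$. Their offsets lie in $A_\tau$ and $B_\tau$. Two layers higher, the only such rod is $R(i+1,j+1)$, and its offset lies in $E_\tau$.
\item[(b)] No site is uncovered in two consecutive layers.
\item[(c)] A position in $U$ of a rod never lies at the same site as a position in $D$ of a rod in the next layer.
\end{itemize}
\end{Lemma}

\begin{proof}
Consecutive rods of a layer have offset $16K$, up to an error below $K/10$. This gives (R1). The offsets in (a) are read off from \eqref{eq_rods}, and all other rods in the two layers above $R(i,j)$ have offset greater than $15K$ in absolute value. This gives (a) and (R2).

Measure sites from the center of $R(i,j)$. The gap between $R(i+1,j)$ and $R(i,j+1)$ runs from $(4\tau-3)K$ to $(4\tau-1)K$, up to errors below $K/10$. So the gap lies over $R(i,j)$, which gives (b). Also, the site $p_{1-\tau}$ is covered by one of these two rods.

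For (R3), let $e\in E_\tau$ be the offset of $R(i+1,j+1)$. Suppose that $p_\sigma=e+(p_{\sigma'}-e')$ with $e'\in(A+B)\setminus E_{\sigma'}$. As $e$ and $e'$ are even, $\sigma=\sigma'$ and $e=e'$. Thus $e\notin E_\sigma$, so $\sigma=1-\tau$, and the site is covered.

Finally, each element of $U-D$ is within $K/2$ of a multiple of $4K$, while each element of $A\cup B$ is within $K/10$ of an odd multiple of $2K$. This gives (c).
\end{proof}

We turn to arbitrary arrangements.

\begin{Lemma}\label{lem_grid}
Let $T$ satisfy (R1) and (R2). For $Y\in T$ the numbers $a=a(Y)$ and $b=b(Y)$ in (R2) are unique, and $(a,b)\notin A_1\times B_0$. If $\alpha Y$ and $\beta Y$ denote the rods at these offsets, then $\alpha\beta Y=\beta\alpha Y$.
\end{Lemma}

\begin{proof}
By (R1), two rods of one layer whose centers are at most $14K$ apart are equal. Two elements of $A$, or two elements of $B$, differ by less than $5K$. An element of $A_1$ and an element of $B_0$ differ by a nonzero amount less than $13K$. The offsets of $\alpha\beta Y$ and $\beta\alpha Y$ from $Y$ lie in $A+B$, so they differ by less than $9K$.
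\end{proof}

We call the four rods $Y,\alpha Y,\beta Y,\alpha\beta Y$ the \textit{face} above $Y$. Its offsets are $a=a(Y)$, $b=b(Y)$, $a'=a(\beta Y)$ and $b'=b(\alpha Y)$, and they satisfy $a+b'=b+a'$. The face is \textit{direct} if $a$ and $b$ have the same tail, the head of $a$ is the tail of $b'$, and the head of $b$ is the tail of $a'$.

Suppose that the faces above all the rods $\alpha^i\beta^jY$, $i,j\ge0$, are direct. Assign to $(i,j)$ the common tail of the two offsets $a$ and $b$ of the rod $\alpha^i\beta^jY$. This is a valid map on $\N^2$, so $\W_0$ tiles the plane.

\begin{Lemma}\label{lem_sound}
If a nonempty set of rods satisfies (R1)--(R3), then $\W_0$ tiles the plane.
\end{Lemma}

\begin{proof}
We show that every face is direct. Measure sites from the center of $Y$, and let $e=a+b'=b+a'$.

If $(a,b)\in A_\tau\times B_\tau$, then the site $p_\tau$ lies in the gap between $\alpha Y$ and $\beta Y$. If $(a,b)\in A_0\times B_1$, then both $p_0$ and $p_1$ lie in this gap. The gap is too short to hold a rod, so its sites are uncovered in that layer.

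Whenever $p_\tau$ lies in the gap we have $e\in E_\tau$. For otherwise $p_\tau-e\in D$, and the rods $Y$ and $\alpha\beta Y$ violate (R3). Since $E_0\cap E_1=\emptyset$, Lemma \ref{lem_grid} leaves only the case $(a,b)\in A_\tau\times B_\tau$ with $e\in E_\tau$, for some $\tau$.

Write $e=c(r)-c(t)$ with $r\neq t$ and $\pi(r)=\pi(t)=\tau$. As $|e|<K/10$, we have $b'\in B_{1-\tau}$. Let $a$ have tail $t_1$ and head $s_1$, and let $b'$ have tail $s_2$ and head $r_1$. Then
\[
c(s_1)+c(r_1)+c(t)=c(s_2)+c(r)+c(t_1).
\]
Here $s_1$ and $s_2$ have parity $1-\tau$, and the other four elements have parity $\tau$. By \eqref{eq_unique} we get $s_1=s_2$, and also $t_1=t$ because $t\ne r$. The same argument applied to $b+a'$ shows that the head of $b$ is the tail of $a'$ and that $b$ has tail $t$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

We build a polyomino $P$ whose copies behave like rods. Each position $u\in[-7K,7K]$ receives a vertical strip of $60$ columns, and the strips are placed side by side in order. A strip consists of three \textit{compartments} of width $20$. Within a compartment we number the columns $0,\dots,19$. We start from the \textit{spine}, which is row $0$ of all compartments, and attach the following parts (see Figure \ref{fig_parts}).

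\begin{itemize}
\item A \textit{socket of gauge $g$}, where $g\in\{3,5,7\}$, consists of row $1$ of a compartment without the two cells $(8,1)$ and $(8+g,1)$.
\item A \textit{plug of gauge $g$} consists of row $-1$ of a compartment together with the two \textit{prongs} $(8,-2)$ and $(8+g,-2)$.
\item A \textit{bridge} is made by removing columns $4,5,7,8$ from the spine and adding columns $3,\dots,6$ of row $1$ and columns $6,\dots,9$ of row $-1$. The cell $(6,0)$ is its \textit{pier}.
\item An \textit{upper peg} is $\{4,5\}\times\{2,3\}$, and a \textit{lower peg} is $\{7,8\}\times\{-3,-2\}$. Both are attached to a bridge.
\end{itemize}

The first compartments carry a socket of gauge $3$ at position $-7K$, and plugs of gauge $3$ at the positions $-7K-a$ with $a\in A$. The second compartments carry a socket of gauge $5$ at position $7K$, and plugs of gauge $5$ at the positions $7K-b$ with $b\in B$. Every third compartment carries a bridge. It has an upper peg if its position is in $U$, and a lower peg if its position is in $D$.

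The result $P$ is a simply connected polyomino computable from $\W_0$. The rod $(x,\ell)$ corresponds to the translate $P+(60x,3\ell)$. Note that the only cells of $P$ with no horizontal neighbor in $P$ are the prongs and the piers, and that a pier has a neighbor below it.

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[scale=0.24]
\cells{gray!25}{0}{19}{0}
\cells{gray!25}{0}{7}{1}\cells{gray!25}{9}{10}{1}\cells{gray!25}{12}{19}{1}
\cells{orange!60}{0}{19}{3}\cells{orange!60}{0}{19}{2}
\cells{orange!60}{8}{8}{1}\cells{orange!60}{11}{11}{1}
\begin{scope}[shift={(23,0)}]
\bridge{gray!25}{0}\bridge{violet!25}{6}
\cells{gray!25}{4}{5}{2}\cells{gray!25}{4}{5}{3}
\cells{violet!25}{7}{8}{3}\cells{violet!25}{7}{8}{4}
\filldraw[red] (6.5,3.5) circle (.25);
\end{scope}
\begin{scope}[shift={(39,0)}]
\bridge{gray!25}{0}\bridge{violet!25}{6}\bridge{orange!60}{3}
\cells{gray!25}{4}{5}{2}\cells{gray!25}{4}{5}{3}
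\cells{violet!25}{7}{8}{3}\cells{violet!25}{7}{8}{4}
\end{scope}
\end{tikzpicture}
\end{center}
\caption{Left: a plug in a socket. Middle: two pegs leave a hole of length $1$. Right: the pier of a third rod fills the hole.}\label{fig_parts}
\end{figure}

\begin{Lemma}\label{lem_socket}
Consider a tiling by translates of $P$ and bars of length at least $2$. Three rows above each compartment with a socket lies a compartment of another copy of $P$, in the same columns, with a plug of the same gauge.
\end{Lemma}

\begin{proof}
Let the socket have gauge $g$. The left, right and lower neighbors of the cell $(8,1)$ belong to the tile of the socket. So $(8,1)$ is covered by a prong, say of a plug of gauge $g'$. The other prong of this plug is at $(8-g',1)$ or $(8+g',1)$. Among the cells $(1,1),\dots,(15,1)$, only $(8,1)$ and $(8+g,1)$ lie outside the socket. Hence the other prong is at $(8+g,1)$, and $g'=g$.
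\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Theorem \ref{thm_berger}, it is enough to show that the required tiling exists if and only if $\W_0$ tiles the plane.

Suppose that $\W_0$ tiles the plane, and place the copies of $P$ given by $T_\omega$. We check, compartment by compartment, that they do not overlap and that no row has a hole of length $1$.

\begin{itemize}
\item In a first or second compartment, each socket receives a plug, by (R2), and the two fill their rows completely. Every other plug has its prongs in a row that is otherwise empty within the compartment. The prongs are $2$ or $4$ cells apart, and at least $4$ cells from the sides.
\item In a third compartment, a row congruent to $1$ modulo $3$ can contain only columns $3,\dots,6$ from a bridge and columns $7,8$ from a lower peg. A row congruent to $2$ can contain only columns $4,5$ from an upper peg and columns $6,\dots,9$ from a bridge. In both cases the parts are disjoint, adjacent if both are present, and at least $3$ cells from the sides.
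\item Consider a row of a third compartment congruent to $0$ modulo $3$. If the site is covered in this layer, the spine has two openings of length $2$, and each is empty or filled exactly by a peg. If the site is uncovered, then by (R3) at most one peg reaches the row.
\end{itemize}

So every hole in every row has length at least $2$ and can be filled with $2$-bars and $3$-bars. The gaps between consecutive spines contain holes of length at least $5$, where we can use both bars.

Conversely, suppose that a tiling contains a copy of $P$. After a translation this copy is $P$ itself. Let $T$ be the set of all $(x,\ell)$ such that $P+(60x,3\ell)$ is a tile. Then $T$ is nonempty, and it satisfies the three rules.

\begin{itemize}
\item (R1) holds because spines do not overlap.
\item By Lemma \ref{lem_socket}, the socket at position $-7K$ of the rod $(x,\ell)$ receives a plug of gauge $3$. This plug is at some position $-7K-a$ of its own tile, with $a\in A$. That tile is therefore the rod $(x+a,\ell+1)$. The other socket gives $b\in B$ in the same way. This is (R2).
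\item In the situation of (R3), use coordinates in which the lower rod has its spine in row $0$. The upper peg contains $(5,3)$, and the lower peg contains $(7,3)$ and $(7,4)$. The cell $(6,3)$ must be covered by a prong or a pier. It is not a prong, since the plug would then contain $(7,4)$. So it is a pier. Its tile is then a rod of $T$ in the middle layer which covers the site.
\end{itemize}

By Lemma \ref{lem_sound}, $\W_0$ tiles the plane.
\end{proof}

\section{Proof of Theorem \ref{thm_four}}\label{sec_four}

Now the small tiles must not be able to tile the plane by themselves. We confine the bars to narrow vertical channels, and we add a \textit{block} which fills the gaps between rods but cannot stand on another block. We first describe four polyominoes with colored edges, and remove the colors at the end.

Each position receives $8$ columns, numbered $0,\dots,7$, and each layer has $4$ rows, numbered $0,\dots,3$. The even columns are \textit{walls} and the odd columns are \textit{channels}. At each of its positions, the rod $P$ contains rows $0,\dots,3$ of all four walls. The block $Q$ has a single position and contains the same cells of the walls. In the channels they contain the following rows.

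\begin{center}
\begin{tabular}{c|l|l}
channel & the rod $P$ at position $u$ & the block $Q$\\ \hline
$1$ & row $1$; also $2,3$ if $u=-7K$; also $0$ if $-7K-u\in A$ & row $1$\\
$3$ & row $1$; also $2,3$ if $u=7K$; also $0$ if $7K-u\in B$ & row $1$\\
$5$ & rows $0,1$ & rows $1,2,3$\\
$7$ & row $1$; also $2,3,4$ if $u\in U$; also $-2,-1,0$ if $u\in D$ & none
\end{tabular}
\end{center}

The tiles $S_2$ and $S_3$ are vertical bars of $2$ and $3$ channel cells. Every column of each of the four tiles is an interval, so they are simply connected. Only $P$ depends on $\W_0$.

The boundary edges are colored as follows. The top and bottom of wall $r$ have color $r$, and the top and bottom edges of channel cells have a fifth color. Right edges of wall cells and left edges of channel cells are red. Right edges of channel cells and left edges of wall cells are blue. Touching edges must agree in color. We will use the following observation.
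\begin{itemize}
\item[($*$)] Every cell of each of the four tiles has a neighbor in the same tile to its left, above it or below it.
\end{itemize}

\begin{Lemma}\label{lem_colored}
The four colored tiles can tile the plane if and only if $\W_0$ can.
\end{Lemma}

\begin{proof}
Suppose that $\W_0$ tiles the plane. Place $P+(8x,4\ell)$ for each rod $(x,\ell)$ of $T_\omega$, and place a block at each uncovered site of each layer. The walls are then filled exactly. By Lemma \ref{lem_exist}(b), no block stands on a block. It remains to look at the distances between consecutive tiles in the channels.

\begin{itemize}
\item In channels $1$ and $3$, a tile which reaches row $3$ is met by a rod containing row $0$ of the next layer, by (R2). All other holes have length $2$ or $3$.
\item In channel $5$, a block is met exactly by the rod above it. The hole above a rod has length $2$ or $3$.
\item In channel $7$, two rods in consecutive layers leave a hole of length $3$, or meet exactly. They do not overlap, by Lemma \ref{lem_exist}(c). Two rods separated by a block leave a hole of length $7$ or $4$, since length $1$ is excluded by (R3).
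\end{itemize}

All these holes can be filled with $S_2$ and $S_3$, and all colors agree.

Conversely, take any tiling. The left edges of a bar must touch wall cells, so some tile is a rod or a block. By the colors, on top of any wall stands a wall with the same number. Hence above each position of a rod or block there is a position of another rod or block, in the same columns and exactly one layer higher.

Suppose that the lower of these two tiles reaches row $3$ in channel $1$, $3$ or $5$. Consider the cell in row $0$ of the upper layer in that channel. Its left and upper neighbors belong to the upper tile, and its lower neighbor belongs to the lower tile. It is not a cell of the lower tile. By ($*$), it must belong to the upper tile. In particular, the upper tile is a rod. Applied to channel $5$ of a block, this shows that the tiling contains a rod.

Translate this rod to the origin, and let $T$ be the set of all $(x,\ell)$ such that $P+(8x,4\ell)$ is a tile. Rule (R1) is clear. The preceding paragraph, applied to channel $1$ at position $-7K$ and to channel $3$ at position $7K$, gives (R2).

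In the situation of (R3), let the lower rod occupy rows $0,\dots,3$ of the walls. In channel $7$ it contains the cell $(7,4)$, and the upper rod contains $(7,6)$. If a block stood between them, it would contain $(6,5)$ but not $(7,5)$. Then no tile could cover $(7,5)$, by ($*$). So a rod of $T$ stands between them, and (R3) holds. By Lemma \ref{lem_sound}, $\W_0$ tiles the plane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_four}]
We remove the colors by Golomb's method \cite{g70}. Enlarge every cell to a $20\times20$ square. Number the five colors of horizontal edges $1,\dots,5$. On a top edge of color $k$, attach unit cells in columns $8$ and $10+k$. On a bottom edge of color $k$, remove the unit cells in these two columns. Treat right and left edges in the same way, using rows. The new tiles are simply connected, and three of them do not depend on $\W_0$.

A colored tiling gives a tiling by the new tiles. Conversely, in a tiling by the new tiles, a removed cell can only be filled by an attached cell pointing in the same direction. As in the proof of Lemma \ref{lem_socket}, the position of the second attached cell then forces the two edges to coincide and to have the same color. So every bottom edge and every left edge is properly matched. Starting from any enlarged cell and moving down and to the left, we obtain a colored tiling that covers a quadrant. By compactness there is a colored tiling of the plane. The theorem now follows from Lemma \ref{lem_colored} and Theorem \ref{thm_berger}.
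\end{proof}

\section{Proof of Theorem \ref{thm_two}}\label{sec_two}

Without the $3$-bar, all holes must have even length, and we cannot use bridges. We replace (R3) by a condition on pairs of rods. It allows direct faces and their point reflections, and the six given tiles will rule out the reflections.

Put $\Delta=A\cup B$ and $I=[-7K,7K]$, and define
\[
D'=\bigcup_{\tau=0,1}\bigl(p_\tau-(A_\tau+B_\tau)\bigr),\qquad U^+=(U-\Delta)\cap I,\qquad D^+=(D'+\Delta)\cap I .
\]

These three sets and $U$ are pairwise disjoint. Indeed, $U$ and $D'$ lie near $\pm2K$, while $U^+$ and $D^+$ lie near multiples of $4K$. The elements of $D'$ near $-2K$ are odd and those near $2K$ are even, so $D'$ misses $U$. Finally, suppose that $p_\sigma-\delta=p_\tau-e+\delta'$ with $\delta,\delta'\in\Delta$ and $e\in A_\tau+B_\tau$. Parity gives $\sigma=\tau$, so $\delta+\delta'=e$. This number is near $(8\tau-4)K$, which forces $\delta\in A_\tau\cup B_\tau$. But then $p_\tau-\delta$ is near $\pm 8K$ and lies outside $I$.

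Each position now receives four compartments of width $20$, and we start again from a full spine. The first two compartments are as in Section \ref{sec_main}. The third compartments carry a socket of gauge $7$ at position $0$, and plugs of gauge $7$ at the positions $-\delta$ with $\delta\in A_1\cup B_0$. The fourth compartment at position $u$ is changed as follows.

\begin{itemize}
\item If $u\in U$, add the peg $\{4,5\}\times\{1,2,3\}$.
\item If $u\in D'$, add the peg $\{4,5\}\times\{-3,-2,-1\}$.
\item If $u\in U^+$, remove $(4,0)$ and $(5,0)$, and add columns $2,\dots,7$ of row $1$.
\item If $u\in D^+$, remove $(4,0)$ and $(5,0)$, and add columns $2,\dots,7$ of row $-1$.
\end{itemize}

This defines a simply connected polyomino $P$. The rod $(x,\ell)$ corresponds to $P+(80x,3\ell)$. The prongs are the only cells of $P$ without a horizontal neighbor, so Lemma \ref{lem_socket} holds for this $P$ as well.

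A \textit{seed} is the set of six copies of $P$ given by \eqref{eq_rods} for $0\le i\le2$ and $0\le j\le1$, where $\omega$ is a valid map on these six points with $\chi(\omega(z))\equiv z\pmod 4$. There are finitely many seeds, and they can be listed from $\W_0$.

\begin{proof}[Proof of Theorem \ref{thm_two}]
We show that $\W_0$ tiles the plane if and only if some seed extends to a tiling. An algorithm for the completion problem would then decide the domino problem.

Suppose that $\W_0$ tiles the plane, and place the copies of $P$ given by $T_\omega$. They include a seed. By Lemma \ref{lem_exist}(a), every socket receives a plug. A peg that enters the next or the previous layer at a covered site meets a position in $U^+$ or $D^+$, respectively, where the spine makes a detour around it. Pegs of rods two layers apart do not meet. Indeed, by parity the offset of such rods would lie in $A_\tau+B_\tau$ for some $\tau$, whereas it lies in $E_0\cup E_1$.

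So the copies do not overlap. Each hole in a row either lies between the two prongs of a plug and has length $g-1$, or begins and ends at even coordinates. Hence all holes can be filled with $2$-bars.

Conversely, suppose that a seed extends to a tiling. Let $T$ be the set of all $(x,\ell)$ such that $P+(80x,3\ell)$ is a tile. As in Section \ref{sec_main}, it satisfies (R1) and (R2). We examine its faces in three steps.

\begin{itemize}
\item \textit{The types of the offsets.} Consider a face with offsets $a,b,a',b'$. The socket of gauge $7$ gives a rod at an offset in $A_1\cup B_0$, so $a\in A_1$ or $b\in B_0$. With Lemma \ref{lem_grid} this gives $(a,b)\in A_\tau\times B_\tau$ for some $\tau$. If the offset $a+b'=b+a'$ were in $A_\tau+B_\tau$, the pegs of the lowest and the highest rod of the face would overlap. Hence $a'\in A_{1-\tau}$ and $b'\in B_{1-\tau}$.

\item \textit{Each face is direct or reversed.} Let the (tail, head) pairs of $a,b',b,a'$ be $(t_1,s_1)$, $(s_2,r_1)$, $(t_2,s_3)$, $(s_4,r_2)$. The $s_i$ have parity $1-\tau$, and the other elements have parity $\tau$. So $a+b'=b+a'$ and \eqref{eq_unique} give the equalities of multisets
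\[
\{r_1,t_2\}=\{r_2,t_1\},\qquad \{s_1,s_4\}=\{s_3,s_2\}.
\]
If $t_1=t_2$, then $\chi(s_1)\ne\chi(s_3)$. Hence $s_1=s_2$ and $s_3=s_4$, and the face is direct. If $t_1\ne t_2$, then $t_1=r_1$ and $t_2=r_2$. Now $s_1=s_2$ would give $\chi(r_1)=\chi(t_1)+e_1+e_2$, which is impossible. So $s_1=s_3$ and $s_2=s_4$, and we call the face \textit{reversed}.

Write $\kappa(\delta)$ for the value of $\chi$ at the tail of $\delta$. Put $\varepsilon=0$ for a direct face and $\varepsilon=1$ for a reversed one. In both cases
\begin{align*}
\kappa(b)-\kappa(a)&=\varepsilon(e_1-e_2), & \kappa(a)-\kappa(b')&=-e_1+\varepsilon(e_1+e_2),\\
\kappa(b')-\kappa(a')&=(1-\varepsilon)(e_1-e_2), & \kappa(a')-\kappa(b)&=e_2-\varepsilon(e_1+e_2).
\end{align*}

\item \textit{The seed makes the faces direct.} Let $Y$ be the rod $R(0,0)$ of the seed, and let $\varepsilon_{i,j}$ belong to the face above $\alpha^i\beta^jY$. For $i,j\ge1$, this rod lies in the four faces with indices $(i,j)$, $(i-1,j)$, $(i-1,j-1)$ and $(i,j-1)$. Apply the four formulas above, in reading order, to these four faces. The left sides compare the four offsets at this rod cyclically, so they add up to $0$. We obtain
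\[
(\varepsilon_{i,j}-\varepsilon_{i-1,j-1})(e_1-e_2)+(\varepsilon_{i-1,j}-\varepsilon_{i,j-1})(e_1+e_2)=0\quad\text{in }(\Z/4\Z)^2 .
\]
Both coefficients lie in $\{-1,0,1\}$, so both vanish. Thus $\varepsilon_{i,j}$ depends only on the parity of $i+j$. The seed gives $\varepsilon_{0,0}=\varepsilon_{1,0}=0$.
\end{itemize}

All faces above the rods $\alpha^i\beta^jY$ are therefore direct. As we saw in Section \ref{sec_rods}, this implies that $\W_0$ tiles the plane.
\end{proof}

\section{Conclusion}\label{sec_con}

One connected polyomino can carry an arbitrary instance of the domino problem. It needs three fixed companions in the $k$-polyomino tiling problem, two bars when every tile must be used, and a single bar when six tiles are placed in advance.

The $k$-polyomino tiling problem remains open for $k=2$ and $k=3$, and the $k$-hedral problem remains open for $k=2$. In our construction the second bar length serves to exclude reversed faces, and we do not know how to exclude them without it or without a seed. A concrete next question is whether one can decide if a given polyomino occurs in some tiling of the plane by its own translates and $2$-bars.

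\end{document}
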